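\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\rk}{rk}

\title[A short proof of Calvert's theorem]{A short proof of Calvert's theorem on
the isomorphism problem for abelian $p$-groups of bounded length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every computable limit ordinal $\alpha$, Calvert determined the exact
complexity of isomorphism for computable reduced abelian $p$-groups of length
at most $\alpha$. His proof uses an analysis of back-and-forth relations and
Ash's metatheorem on transfinite priority constructions. We prove the full
theorem without either, by writing down the required groups with generators
and relations. One construction handles all $\alpha$. The only tools assumed
are Ulm's theorem and effective transfinite recursion.
\end{abstract}

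\maketitle

\section{Introduction}

Fix a prime $p$. For a countable abelian $p$-group $G$, put $G_0=G$ and
$G_{\xi+1}=pG_\xi$, and take intersections at limit ordinals. Let
$P_\xi=\{x\in G_\xi:px=0\}$. The \emph{Ulm invariants} of $G$ are
\[
u_\xi(G)=\dim_{\mathbb F_p}P_\xi/P_{\xi+1}.
\]
Let $K_\alpha$ be the class of computable reduced abelian $p$-groups of length
at most $\alpha$, that is, those with $G_\alpha=0$. By Ulm's theorem
\cite[Theorem~14]{Kap}, two groups in $K_\alpha$ are isomorphic if and only if
their invariants $u_\xi$ agree for all $\xi<\alpha$.

Write $\mathcal A_a$ for the computable structure with atomic diagram $W_a$,
if there is one. The isomorphism problem for $K_\alpha$ is
\[
E(K_\alpha)=\{(a,b):\mathcal A_a,\mathcal A_b\in K_\alpha
\text{ and }\mathcal A_a\cong\mathcal A_b\}.
\]

\begin{theorem}[Calvert \cite{Cal}]
Let $\alpha$ be a computable limit ordinal, and let
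$\hat\alpha=\sup_{\omega\gamma<\alpha}(2\gamma+3)$. Then $E(K_\alpha)$ is
$\Pi^0_{\hat\alpha}$ complete within $K_\alpha$. More precisely:
\begin{enumerate}
\item[(a)] There is a $\Pi^0_{\hat\alpha}$ relation that agrees with
$E(K_\alpha)$ on all pairs of indices of groups in $K_\alpha$.
\item[(b)] There is a group $U\in K_\alpha$, with $u_\xi(U)=\omega$ for all
$\xi<\alpha$, such that for every $\Pi^0_{\hat\alpha}$ set $S$ there is a
uniformly computable sequence of groups $H_n\in K_\alpha$ with
\[
n\in S\iff H_n\cong U.
\]
\end{enumerate}
\end{theorem}

\subsection*{Previous work}
Part (a) is a quantifier count, and the difficulty lies in (b). For
$\alpha<\omega^2$, Calvert gives a stage-by-stage construction followed by
applications of a theorem of Khisamiev. For general $\alpha$, he starts from
Oates's groups with computable height functions. He extends Barker's
back-and-forth relations \cite{Bar} to pairs of different groups, and proves
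an extension lemma for them by reworking the proof of Ulm's theorem. He then
builds an $\hat\alpha$-system and applies Ash's metatheorem \cite{Ash}.

I know of no other proof of the full theorem in the literature. Calvert,
Harizanov, Knight and Miller \cite{CHKM} studied index sets of individual
groups of length below $\omega^2$. Alvir, Csima and MacLean \cite{ACM}
characterized the back-and-forth relations between arbitrary reduced abelian
$p$-groups. The usual way to get hardness from such a characterization is the
Ash--Knight theorem on pairs of structures \cite{AK}. That route still needs
both the back-and-forth analysis and the transfinite priority machinery.

\subsection*{What is new}
The contribution of this paper is a direct proof of (b). From $n$ we compute
a family of trees whose ranks exhaust $\alpha$ exactly when $n\in S$. We then
\emph{subdivide every edge} and read the resulting forest as a presentation of
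a $p$-group. In a group presented by a forest, both the roots and the
branching contribute to the Ulm invariants. Subdivision confines the
contribution of the branching to the odd invariants, so the even invariants
count the trees of each rank. We therefore need to control only the ranks of
the coding trees, and never their isomorphism types.

The proof uses no priority argument, metatheorem, back-and-forth relation, or
prior existence theorem for computable groups. It does not distinguish between
successor and limit values of $\hat\alpha$.

Two elementary ingredients are known, and we prove both in full. The first is
the translation of sentences into trees in Lemma~\ref{lem:trees}. It is a form
of a construction of Greenberg, Montalb\'an and Slaman \cite{GMS}, who, building
on Hirschfeldt and White \cite{HW}, used it to avoid Ash's metatheorem in jump
inversion for graphs; see also \cite{Goh}. K\"oksal, Lichman and Solecki
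\cite{KLS} recently used a boldface version, and applied it to abelian
$p$-groups in their work on idealistic equivalence relations. The second
ingredient is the calculation of heights and Ulm invariants in groups presented
by trees, which goes back to Crawley and Hales \cite{CH} and Rogers \cite{Rog}.
The proof of (a) is that of Barker and Calvert, and is included for
completeness.

\subsection*{Conventions}
Write $\alpha=\omega\beta$. Fix a computable well-ordering of type $\beta+1$
with computable successor function; any Kleene notation provides one. Code
$\omega\gamma+m$ by $(\gamma,m)$. Code the levels $2\gamma+i$ of the hierarchy,
for $i<2$, by $(\gamma,i)$. Since $2(\omega\gamma+m)=\omega\gamma+2m$, the
ordinals below $\alpha$ are exactly the \emph{even} ordinals $2\xi$ and the
\emph{odd} ordinals $2\xi+1$ with $\xi<\alpha$.

We index the hyperarithmetical hierarchy as in \cite{AK,Cal}, and use its
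inductive definition in the following form. The \emph{sentences} of level $0$
are $\top$ and $\bot$; they count as both $\Sigma_0$ and $\Pi_0$. For $\eta>0$,
a $\Pi_\eta$ sentence is a conjunction $\bigwedge_{k\in\omega}\varphi_k$ of a
computable sequence of $\Sigma$ sentences of levels below $\eta$. Dually, a
$\Sigma_\eta$ sentence is a disjunction $\bigvee_{k\in\omega}\varphi_k$ of a
computable sequence of $\Pi$ sentences of levels below $\eta$. The code of such
a sentence records its connective, its level $\eta$, and an index for the
sequence. A set $S$ is $\Pi^0_\eta$ if from $n$ one can compute a $\Pi_\eta$
sentence that is true exactly when $n\in S$. The class $\Sigma^0_\eta$ is
defined likewise.

\section{From sentences to trees}

A \emph{tree} is a set of nodes with a root and a parent function on the other
nodes, such that each node reaches the root in finitely many steps. The number
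of steps is the \emph{depth} of the node. A tree is computable if its set of
nodes and its parent function are.

Put $\rk(t)=\infty$ if there is an infinite sequence of successive children
starting at $t$. Otherwise put
$\rk(t)=\sup\{\rk(s)+1:s\text{ is a child of }t\}$. Here $\infty$ exceeds every
ordinal and $\infty+k=\infty$. For every ordinal $\xi$,
\begin{equation}\label{eq:rank}
\rk(t)\ge\xi+1\iff t\text{ has a child of rank at least }\xi.
\end{equation}
The rank of a tree is the rank of its root. We use four constructions.

\begin{itemize}
\item For $\xi<\alpha$, let $D_\xi$ be the tree of finite strictly decreasing
sequences of ordinals below $\xi$. By induction, the rank of a nonempty
sequence is its last entry. So $D_\xi$ has rank $\xi$, and its root has a child
of every smaller rank.

\item The tree $T^{+k}$ consists of $T$ and a new path of $k$ edges leading
from a new root to the root of $T$, with $T^{+0}=T$. Its rank is $\rk(T)+k$.

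\item The \emph{sum} $\bigoplus_kT_k$ is the disjoint union of the $T_k$ with
their roots identified. Its rank is $\sup_k\rk(T_k)$.

\item The \emph{product} $\bigotimes_kT_k$ consists of the sequences $(t_k)_k$
of nodes $t_k\in T_k$ of equal depth, with parents taken coordinatewise. By
\eqref{eq:rank} and induction on $\xi$, such a sequence has rank at least $\xi$
if and only if every $t_k$ does. So the product has rank $\min_k\rk(T_k)$.
\end{itemize}

All these constructions are uniformly computable, except for infinite
products. The only infinite products we need have the form
$\bigotimes_{k\in\omega}T_k^{+k}$, and these are uniformly computable too.
Indeed, $T_k^{+k}$ has exactly one node of depth $m$ when $k\ge m$. So a node of
depth $m$ in the product can be coded by its first $m$ coordinates.

\begin{lemma}\label{lem:trees}
Given $\xi=\omega\gamma+m<\alpha$ and a $\Pi$ sentence $\psi$ of level at most
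$2\gamma+1$, one can uniformly compute a tree $C(\psi,\xi)$ whose rank is $\xi$
if $\psi$ is true and $\xi+1$ if $\psi$ is false.
\end{lemma}

\begin{proof}
By effective transfinite recursion, assign a computable tree $T(\varphi)$ to
each sentence $\varphi$. Let $T(\top)$ be a single node, let $T(\bot)$ be an
infinite path, and put
\[
T\Bigl(\bigwedge_k\varphi_k\Bigr)=\bigoplus_kT(\varphi_k),\qquad
T\Bigl(\bigvee_k\varphi_k\Bigr)=\bigotimes_kT(\varphi_k)^{+k}.
\]
Writing $r(\varphi)=\rk T(\varphi)$, we have $r(\top)=0$, $r(\bot)=\infty$, and
\[
r\Bigl(\bigwedge_k\varphi_k\Bigr)=\sup_kr(\varphi_k),\qquad
r\Bigl(\bigvee_k\varphi_k\Bigr)=\min_k\bigl(r(\varphi_k)+k\bigr).
\]
By induction on the level, $r(\varphi)=\infty$ for every false $\varphi$.

We show by induction on $\gamma$ that $r(\psi)\le\omega\gamma$ for every true
$\Pi$ sentence $\psi$ of level at most $2\gamma+1$. Since $r(\top)=0$, it is
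enough to bound $r(\varphi)$ for each conjunct $\varphi=\bigvee_k\chi_k$ of
$\psi$. Some $\chi_k$ is true. As $\varphi$ has level at most $2\gamma$, the
level of $\chi_k$ is $2\delta$ or $2\delta+1$ for some $\delta<\gamma$. Hence
\[
r(\varphi)\le r(\chi_k)+k\le\omega\delta+k<\omega\gamma,
\]
which completes the induction.

Now put $C(\psi,\xi)=D_\xi\oplus\bigl(T(\psi)\otimes D_{\xi+1}\bigr)$. Its rank
is $\max\{\xi,\min\{r(\psi),\xi+1\}\}$. This is $\xi$ when
$r(\psi)\le\omega\gamma$, and $\xi+1$ when $r(\psi)=\infty$.
\end{proof}

\section{From trees to groups}

\begin{lemma}\label{lem:groups}
Let $\mathcal T$ be a uniformly computable family of trees of ranks below
$\alpha$ that includes $D_\theta$ for arbitrarily large $\theta<\alpha$. From
$\mathcal T$ one can uniformly compute a group $G=G(\mathcal T)\in K_\alpha$
such that, for all $\xi<\alpha$,
\[
u_{2\xi+1}(G)=\omega,\qquad
u_{2\xi}(G)=
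\begin{cases}
\omega&\text{if some tree in $\mathcal T$ has rank $\xi$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Take the disjoint union of $\omega$ copies of each tree in $\mathcal T$. Insert
a new node $t^*$ between each non-root node $t$ and its parent, and call the
resulting forest $F$. Write $h$ for rank in $F$, and keep $\rk$ for rank in the
original trees. For old nodes $t$, induction on rank gives
\begin{equation}\label{eq:double}
h(t)=2\rk(t),\qquad h(t^*)=2\rk(t)+1,
\end{equation}
because $\sup_s(2\rk(s)+2)=2\sup_s(\rk(s)+1)$. In particular, all values of $h$
are below $\alpha$.

Let $G$ be the abelian group generated by the nodes of $F$, with the relations
\[
pt=t^-\qquad(t\in F).
\]
Here $t^-$ is the parent of $t$ in $F$, and $t^-=0$ if $t$ is a root. A node of
depth $d$ is annihilated by $p^{d+1}$, so $G$ is a $p$-group.

\smallskip\noindent\emph{Normal forms.}
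Every element of $G$ is uniquely a finite sum $\sum c_tt$ with $0\le c_t<p$.
To reach this form, \emph{carry}: starting with the deepest nodes, replace
$(pq+c)t$ by $ct+qt^-$, where $0\le c<p$. For uniqueness, consider a nontrivial
integer combination $\sum n_t(pt-t^-)$ of relators in the free abelian group on
$F$. At a deepest $t$ with $n_t\ne0$, its coefficient is $pn_t$. So it cannot be
a difference of two normal forms, whose coefficients all have absolute value
less than $p$. Carrying is effective, so $G$ is computable, uniformly in
$\mathcal T$.

\smallskip\noindent\emph{Heights.}
Let $F_\zeta=\{t\in F:h(t)\ge\zeta\}$. This set is closed under parents. So the
subgroup $\langle F_\zeta\rangle$ consists of the elements whose normal forms
use only nodes of $F_\zeta$, and therefore
$\langle F_\lambda\rangle=\bigcap_{\zeta<\lambda}\langle F_\zeta\rangle$ for
limit $\lambda$. By \eqref{eq:rank}, $F_{\zeta+1}$ is the set of parents of
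nodes in $F_\zeta$, so $\langle F_{\zeta+1}\rangle=p\langle F_\zeta\rangle$.
Hence $G_\zeta=\langle F_\zeta\rangle$ for all $\zeta$. In particular
$G_\alpha=0$, so $G\in K_\alpha$. By uniqueness of normal forms, the nodes with
$h(t)=\zeta$ give a basis of the $\mathbb F_p$-vector space
$V_\zeta=G_\zeta/G_{\zeta+1}$.

\smallskip\noindent\emph{Ulm invariants.}
Multiplication by $p$ induces a linear map
$\mu_\zeta\colon V_\zeta\to V_{\zeta+1}$. If $x\in G_\zeta$ and
$px\in G_{\zeta+2}$, then $px=py$ for some $y\in G_{\zeta+1}$, and so
$x-y\in P_\zeta$. Thus
$\ker\mu_\zeta=(P_\zeta+G_{\zeta+1})/G_{\zeta+1}\cong P_\zeta/P_{\zeta+1}$, and
\[
u_\zeta(G)=\dim\ker\mu_\zeta.
\]

By \eqref{eq:double}, the basis of $V_{2\xi}$ consists of the old nodes $t$
with $\rk(t)=\xi$. The map $\mu_{2\xi}$ kills the roots among them, and sends
the others to \emph{distinct} basis vectors $t^*$ of $V_{2\xi+1}$. So
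$u_{2\xi}(G)$ is the number of roots $t$ with $\rk(t)=\xi$. This is $\omega$ if
some tree in $\mathcal T$ has rank $\xi$, and $0$ otherwise.

For the odd invariants, choose $D_\theta$ in $\mathcal T$ with
$\theta\ge\xi+2$. In each of its copies the root has a child $t$ with
$\rk(t)=\xi$. Then $t^*$ is a basis vector of $V_{2\xi+1}$. It lies in
$\ker\mu_{2\xi+1}$, because $pt^*$ is the root, which belongs to
$G_{2\theta}\subseteq G_{2\xi+3}$. There are infinitely many copies, so
$u_{2\xi+1}(G)=\omega$.
\end{proof}

\section{Proof of the theorem}

\begin{proof}[Proof of (b)]
Let $U=G\bigl((D_\xi)_{\xi<\alpha}\bigr)$. By Lemma~\ref{lem:groups},
$U\in K_\alpha$ and $u_\zeta(U)=\omega$ for all $\zeta<\alpha$.

Let $S$ be $\Pi^0_{\hat\alpha}$. Given $n$, compute a $\Pi_{\hat\alpha}$
sentence
\[
\bigwedge_{e\in\omega}\ \bigvee_{j\in\omega}\psi_{e,j}
\]
that is true exactly when $n\in S$. (Replace any conjunct $\top$ or $\bot$ by
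the $\Sigma_1$ disjunction of copies of itself.) The $e$th conjunct has level
below $\hat\alpha$. By the definition of $\hat\alpha$, a search finds
$\gamma_e<\beta$ such that this level is at most $2\gamma_e+2$. Then every
$\psi_{e,j}$ is a $\Pi$ sentence of level at most $2\gamma_e+1$. Put
\[
\xi_e=\omega\gamma_e+2e,\qquad X=\{\xi_e:e\in\omega\}.
\]
The $\xi_e$ are distinct even ordinals below $\alpha$. The set $X$ is
decidable, since $\omega\gamma+m\in X$ if and only if $m$ is even and
$\gamma=\gamma_{m/2}$.

Let $\mathcal T_n$ consist of the trees
\[
C(\psi_{e,j},\xi_e)\quad(e,j\in\omega)
\qquad\text{and}\qquad
D_\xi\quad(\xi\in\alpha\setminus X).
\]
This family is computable uniformly in $n$. Its trees have ranks below
$\alpha$, and it includes $D_\xi$ for every odd $\xi<\alpha$. So
Lemma~\ref{lem:groups} gives a uniformly computable sequence of groups
$H_n=G(\mathcal T_n)\in K_\alpha$. By that lemma and Ulm's theorem,
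$H_n\cong U$ if and only if every ordinal below $\alpha$ is the rank of a tree
in $\mathcal T_n$.

Every $\xi\in\alpha\setminus X$ is such a rank. By Lemma~\ref{lem:trees}, the
rank of $C(\psi_{e,j},\xi_e)$ is $\xi_e$ if $\psi_{e,j}$ is true. Otherwise it
is the odd ordinal $\xi_e+1$, which is not in $X$. So $\xi_e$ occurs as a rank
if and only if $\psi_{e,j}$ is true for some $j$. Therefore
\[
H_n\cong U\iff\forall e\,\exists j\ (\psi_{e,j}\text{ is true})\iff n\in S.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of (a)]
We describe conditions on an index $a$, writing $G$ for $\mathcal A_a$. Each
group equation is read as the $\Sigma^0_1$ statement that a computation
verifying it appears in $W_a$. The conditions then make sense for every $a$,
and have their intended meaning when $\mathcal A_a\in K_\alpha$.

We have
\[
x\in G_{\omega\gamma+m}\iff
\exists y\,\bigl[\,p^my=x\ \wedge\ \forall\xi<\omega\gamma\ (y\in G_\xi)\bigr].
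\]
By effective transfinite recursion, this condition is uniformly
$\Sigma^0_{2\gamma+1}$. Indeed, the universal clause is vacuous if $\gamma=0$.
Otherwise it is an effective conjunction of $\Sigma^0_{2\delta+1}$ conditions
with $\delta<\gamma$, and so is $\Pi^0_{2\gamma}$.

Let $\xi=\omega\gamma+m$. Then $u_\xi(G)\ge k$ if and only if there are
$x_1,\dots,x_k\in G_\xi$ with all $px_i=0$ such that each of their $p^k-1$
nontrivial $\mathbb F_p$-linear combinations equals some $z\notin G_{\xi+1}$.
This condition is uniformly $\Sigma^0_{2\gamma+2}$. Hence
\[
u_\xi(\mathcal A_a)\ge k\ \longleftrightarrow\ u_\xi(\mathcal A_b)\ge k
\]
is uniformly $\Pi^0_{2\gamma+3}$. Since $2\gamma+3\le\hat\alpha$, the
conjunction of these conditions over all $\xi<\alpha$ and $k\in\omega$ is
$\Pi^0_{\hat\alpha}$. By Ulm's theorem, it defines isomorphism on $K_\alpha$.
\end{proof}

\end{document}
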